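\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\newcommand{\modu}{\operatorname{mod}}
\newcommand{\stHom}{\underline{\Hom}}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\dual}{\mathbb D}
\newcommand{\wt}{\widetilde}

\title[Cluster tilting for degenerations of semisimple algebras]
{Higher cluster-tilting subcategories\\ for degenerations of semisimple algebras}
\author{Claude}
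\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  Let $A$ be a finite-dimensional algebra that deforms to a semisimple
  algebra, and let $d\geq3$.  We prove that every $d$-cluster-tilting
  subcategory of $\modu A$ is finite, of a size that depends only on
  the deformation.  If there is one, then $A$ is weakly symmetric, and
  $d$ is odd unless $A$ is semisimple.  We apply this to Schur, Hecke
  and Mackey algebras, to category $\OO$ and to smoothable commutative
  algebras.
\end{abstract}
\maketitle

\section{Introduction}
Which degenerations of semisimple algebras have $d$-cluster-tilting
subcategories, and how large can these be?  Let $A$ be a
finite-dimensional algebra and $d\geq2$.  A functorially finite full
subcategory $\MM$ of the category $\modu A$ of finitely generated right
modules is $d$-cluster-tilting if
\begin{align*}
  \MM & =\{X:\Ext_{A}^{i}(\MM,X)=0\text{ for }0<i<d\}  \\
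      & =\{X:\Ext_{A}^{i}(X,\MM)=0\text{ for }0<i<d\}.
\end{align*}
When $\MM=\add M$, one calls $M$ a $d$-cluster-tilting module.

We fix a complete discrete valuation ring $R$ with uniformizer $\pi$,
residue field $k$ and fraction field $K$.  If $\Lambda$ is an
$R$-algebra, free of finite rank, we call $A=\Lambda/\pi\Lambda$ a
degeneration of $K\Lambda=K\otimes_{R}\Lambda$.  We write $\dual$ for
the $k$-dual and $\nu=\dual\Hom_{A}(-,A)$ for the Nakayama functor.  The
algebra $A$ is weakly symmetric if $\nu P\cong P$ for every projective
module $P$; it is then self-injective.

Iyama asked whether a $d$-cluster-tilting subcategory must have
finitely many indecomposables~\cite{IyamaAR}.  He also raised the
question whether any two $d$-cluster-tilting modules have derived
equivalent endomorphism algebras, which would give them equally many
summands, and proved this for $d=2$~\cite{IyamaAC}.  The
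representation-finite self-injective case is treated in~\cite{BHH}.
The closest earlier work is Kringeland's classification of the blocks
of finite groups with $d$-cluster-tilting modules~\cite{Kringeland}.
For $k$ algebraically closed and $d\geq3$, his argument shows that a
basic $d$-cluster-tilting \emph{module} over a degeneration of a
semisimple algebra has one summand for each simple $K\Lambda$-module.
We show that finiteness is automatic, and that such an algebra has to
resemble a block.

\begin{maintheorem}\label{thm:main}
  Let $K\Lambda$ be semisimple with $t$ simple modules, and let $\MM$
  be a $d$-cluster-tilting subcategory of $\modu A$ with $d\geq3$.
  Then:
  \begin{enumerate}
  \item $\MM$ has exactly $t$ indecomposables up to isomorphism;
  \item $A$ is weakly symmetric; and
  \item if $A$ is not semisimple, then $d$ is odd and
    $\Omega^{d+1}\nu X\cong X$ for every indecomposable non-projective
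    $X\in\MM$.
  \end{enumerate}
\end{maintheorem}
The field $k$ is arbitrary here.  For instance, a non-semisimple
degeneration of a semisimple algebra never has a $4$-cluster-tilting
subcategory.  The symmetric algebra of type $D_{4}$ with a
$4$-cluster-tilting module in~\cite[Theorem 1.2]{DK} therefore has no
semisimple deformation.

Many algebras of Lie theory come with semisimple deformations, and for
them Theorem~\ref{thm:main} is decisive.  For $0\neq q\in k$, let
$\HH_{n}$ be the Iwahori--Hecke algebra of $S_{n}$ with parameter $q$.
Let $e$ be the least positive integer with $1+q+\dots+q^{e-1}=0$; if
there is none, then $\HH_{n}$ is semisimple.  A commutative algebra is
smoothable if it is a degeneration of a finite product of fields.

\begin{maintheorem}\label{thm:families}
  Let $k$ be algebraically closed and $d\geq3$.  A non-simple block of
  $\HH_{n}$ has a $d$-cluster-tilting subcategory iff it has weight one
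  and $d=2e-3$.  None of the following has one:
  \begin{enumerate}
  \item a non-simple block of a Schur or $q$-Schur algebra, or of
    category $\OO$ for a complex semisimple Lie algebra or a complex
    rational Cherednik algebra;
  \item the Mackey algebra of a finite group with a Sylow $p$-subgroup
    of order at least three, where $p=\operatorname{char}k>0$;
  \item a smoothable commutative local algebra other than $k$.
  \end{enumerate}
\end{maintheorem}

The proof of Theorem~\ref{thm:main} plays two properties of the form
$\dim_{k}\Hom_{A}(X,Y)$ on $\MM$ against each other.  Almost split maps
make it non-degenerate, whether or not $\MM$ is finite.  Lifting to
$\Lambda$, an idea we take from~\cite{Kringeland}, makes it symmetric
and of finite rank.  Since $\Hom_{A}(P,-)$ is dual to
$\Hom_{A}(-,\nu P)$, a symmetric form cannot distinguish $P$ from
$\nu P$.  The same comparison along a projective resolution gives the
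parity of $d$.

These results fall short of an answer to Iyama's questions in general.
They concern one class of algebras, and within it they give necessary
conditions and equal numbers of summands, not a full classification or
a derived equivalence.  The proof is a short addition to Kringeland's
method, and it does not reach $d=2$.

\section{Symmetric \texorpdfstring{$\Hom$}{Hom}-forms force
  self-injectivity}\label{sec:forms}
We begin with a statement that involves no deformation.  Let $A$ be any
finite-dimensional $k$-algebra and $\MM$ a $d$-cluster-tilting
subcategory of $\modu A$, with $d\geq2$.  The defining equalities show
that $\MM$ is closed under direct summands and contains all projective
and all injective modules.  Let $G(\MM)$ be the free abelian group on
the isomorphism classes of its indecomposables, with the bilinear form
\begin{equation*}
  \langle X,Y\rangle=\dim_{k}\Hom_{A}(X,Y).
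\end{equation*}

\begin{theorem}\label{thm:form}
  If the form on $G(\MM)$ is symmetric, then $A$ is weakly symmetric.
  If moreover $A$ is not semisimple, then $d$ is odd and
  $\Omega^{d+1}\nu X\cong X$ for every indecomposable non-projective
  $X\in\MM$.
\end{theorem}

An example shows the obstruction at work.  In characteristic three, the
Schur algebra $S(3,3)$ is Morita equivalent to the endomorphism algebra
$A$ of $kS_{3}\oplus k$.  It has three simple modules $0,1,2$, and the
radical layers of their projective covers are
\begin{equation*}
  P_{0}=(0\mid1),\qquad P_{1}=(1\mid0,2\mid1),\qquad P_{2}=(2\mid1\mid2).
\end{equation*}
The last two are injective.  The remaining indecomposable injective
$I_{0}=(1\mid0)$ has the resolution
\begin{equation*}
  0\to P_{0}\to P_{1}\to P_{2}\to P_{2}\to P_{1}\to I_{0}\to0.
\end{equation*}
As $\Hom_{A}(P_{2},P_{0})=0$, the module $A\oplus\dual A$ has no
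self-extensions in degrees one and two.  So it passes the first test
for lying in a $3$-cluster-tilting subcategory.  However, the form on
$P_{0},P_{1},P_{2},I_{0}$ has the matrix
\begin{equation*}
  \begin{pmatrix}1&1&0&1\\1&2&1&1\\0&1&2&0\\1&1&0&1\end{pmatrix},
\end{equation*}
whose first and last rows agree.  We will see that this coincidence
would persist on the whole subcategory, which the next lemma forbids.

The lemma is the cluster-tilting version of the dual basis of the Green
ring found by Benson and Parker~\cite{BP}.  The resolutions in its proof
are due to Iyama~\cite{IyamaMO}.

\begin{lemma}\label{lem:dual}
  If $v\in G(\MM)$ satisfies $\langle v,Y\rangle=0$ for all $Y\in\MM$,
  then $v=0$.  If $\MM=\add M$, then $\End_{A}(M)$ has finite global
  dimension.
\end{lemma}
\begin{proof}
  Given a module $N=N_{0}$, choose right $\MM$-approximations
  $M_{j}\to N_{j}$ with kernels $N_{j+1}$.  These maps are onto because
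  $A\in\MM$.  The approximation property gives
  $\Ext_{A}^{1}(\MM,N_{j+1})=0$, and
  $\Ext_{A}^{i+1}(\MM,N_{j+1})\cong\Ext_{A}^{i}(\MM,N_{j})$ for
  $0<i<d-1$.  By induction $N_{d-1}\in\MM$.  So every module has a finite
  resolution by objects of $\MM$ that stays exact under
  $\Hom_{A}(Z,-)$ for $Z\in\MM$.

  Let $X\in\MM$ be indecomposable.  Choose a right almost split map
  $E\to X$ in $\modu A$ and a right $\MM$-approximation $X_{1}\to E$.
  For $Z\in\MM$, the image of $\Hom_{A}(Z,X_{1})$ in $\Hom_{A}(Z,X)$ is
  $\rad(Z,X)$.  Resolving the kernel of $X_{1}\to X$ as above, we obtain
  objects $X_{i}\in\MM$, with $X_{0}=X$, and an exact sequence of
  functors on $\MM$,
  \begin{equation}\label{eq:simple}
    0\to\Hom_{A}(-,X_{d+1})\to\dots\to\Hom_{A}(-,X_{0})\to
    \Hom_{A}(-,X)/\rad(-,X)\to0.
  \end{equation}
  Put $u_{X}=\sum_{i}(-1)^{i}[X_{i}]$.  For indecomposable $Z\in\MM$,
  the integer $\langle Z,u_{X}\rangle$ is positive if $Z\cong X$ and
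  zero otherwise.  Hence $\langle v,u_{X}\rangle=0$ forces the
  coefficient of $X$ in $v$ to vanish.  This proves the first claim.  If
  $\MM=\add M$, evaluating~\eqref{eq:simple} at $M$ gives a finite
  projective resolution of each simple $\End_{A}(M)$-module.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:form}]
  Let $P$ be projective.  Then $P$ and $\nu P$ lie in $\MM$.  For every
  $Z\in\MM$ we have $\dual\Hom_{A}(P,Z)\cong\Hom_{A}(Z,\nu P)$, so that
  \begin{equation*}
    \langle P,Z\rangle=\langle Z,\nu P\rangle=\langle\nu P,Z\rangle.
  \end{equation*}
  Lemma~\ref{lem:dual} gives $P\cong\nu P$.

  Assume that $A$ is not semisimple.  If $\MM$ consisted of projectives,
  the first defining equality would give $\MM=\modu A$.  So $\MM$
  contains an indecomposable non-projective module.  Let $X$ be any such
  module, with minimal projective resolution $P_{\bullet}$, and put
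  \begin{equation*}
    Y=\ker(\nu P_{d}\to\nu P_{d-1})=\tau\Omega^{d-1}X.
  \end{equation*}
  Since $A$ is self-injective, $Y\cong\Omega^{d+1}\nu X$, and this
  module is indecomposable and non-projective.  For $Z\in\MM$ and
  $0<i<d$, the Auslander--Reiten formula gives
  \begin{equation*}
    \Ext_{A}^{i}(Z,Y)\cong\dual\stHom_{A}(\Omega^{d-1}X,\Omega^{i-1}Z)
    \cong\dual\Ext_{A}^{d-i}(X,Z)=0.
  \end{equation*}
  Thus $Y\in\MM$.

  Next we claim that, for $Z\in\MM$, there is an exact sequence
  \begin{equation*}
    0\to\Hom_{A}(X,Z)\to\Hom_{A}(P_{0},Z)\to\dots\to\Hom_{A}(P_{d},Z)
    \to\dual\Hom_{A}(Z,Y)\to0.
  \end{equation*}
  Exactness up to $\Hom_{A}(P_{d-1},Z)$ follows from
  $\Ext_{A}^{i}(X,Z)=0$ for $0<i<d$.  The last two places are obtained by
  applying $\dual\Hom_{A}(Z,-)$ to $0\to Y\to\nu P_{d}\to\nu P_{d-1}$.
  Counting dimensions, we find
  \begin{equation*}
    \langle X,Z\rangle+(-1)^{d}\langle Z,Y\rangle
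    =\sum_{i=0}^{d}(-1)^{i}\langle P_{i},Z\rangle.
  \end{equation*}
  By symmetry and Lemma~\ref{lem:dual},
  \begin{equation*}
    [X]+(-1)^{d}[Y]=\sum_{i=0}^{d}(-1)^{i}[P_{i}]\qquad\text{in }G(\MM).
  \end{equation*}
  The right side involves only projective basis elements, while $[X]$
  and $[Y]$ are non-projective ones.  They must cancel, so $d$ is odd
  and $Y\cong X$.
\end{proof}

We now return to $A=\Lambda/\pi\Lambda$.  A lattice is a
$\Lambda$-module that is free of finite rank over $R$, and a lift of an
$A$-module $X$ is a lattice $\wt X$ with $\wt X/\pi\wt X\cong X$.  The
following is \cite[Lemma 2]{Kringeland}, with the intermediate
conclusion of its proof made explicit.  It does not need $K\Lambda$ to
be semisimple.

\begin{lemma}\label{lem:lift}
  A module $X\in\modu A$ with $\Ext_{A}^{2}(X,X)=0$ has a lift.  If $X$
  and $Y$ have lifts $\wt X$ and $\wt Y$, and $\Ext_{A}^{1}(X,Y)=0$, then
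  \begin{equation*}
    k\otimes_{R}\Hom_{\Lambda}(\wt X,\wt Y)\cong\Hom_{A}(X,Y).
  \end{equation*}
  In particular
  $\dim_{k}\Hom_{A}(X,Y)=\dim_{K}\Hom_{K\Lambda}(K\wt X,K\wt Y)$.
\end{lemma}
\begin{proof}
  The first statement is \cite[Proposition 1.6]{ADS}.  For the second,
  resolve $\wt X$ by finitely generated free $\Lambda$-modules and let
  $C$ be the complex obtained by applying $\Hom_{\Lambda}(-,\wt Y)$.  Its
  terms are free of finite rank over $R$, and $C/\pi C$ computes
  $\Ext_{A}^{*}(X,Y)$.  The universal coefficient theorem gives exact
  sequences
  \begin{equation*}
    0\to H^{i}(C)/\pi H^{i}(C)\to\Ext_{A}^{i}(X,Y)\to
    \{x\in H^{i+1}(C):\pi x=0\}\to0.
  \end{equation*}
  The case $i=1$ and Nakayama's lemma yield $H^{1}(C)=0$.  The case $i=0$
  is then the asserted isomorphism.  The dimension formula follows
  because $H^{0}(C)$ is free over $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
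  Since $d\geq3$, we have $\Ext_{A}^{1}(\MM,\MM)=\Ext_{A}^{2}(\MM,\MM)=0$.
  Choose a lift $\wt X$ of each indecomposable $X\in\MM$, taking $\wt X$
  projective when $X$ is.  Let $G_{0}(K\Lambda)\cong\mathbb Z^{t}$ be the
  Grothendieck group, and define
  \begin{equation*}
    \rho\colon G(\MM)\to G_{0}(K\Lambda),\qquad[X]\mapsto[K\wt X].
  \end{equation*}
  As $K\Lambda$ is semisimple, $\dim_{K}\Hom_{K\Lambda}(-,-)$ is a
  symmetric bilinear form on $G_{0}(K\Lambda)$.  By Lemma~\ref{lem:lift},
  its pullback along $\rho$ is $\langle-,-\rangle$.  Hence
  $\langle-,-\rangle$ is symmetric, and Theorem~\ref{thm:form} gives (2)
  and (3).  Lemma~\ref{lem:dual} shows that $\rho$ is injective, so $\MM$
  has at most $t$ indecomposables.

  To prove (1), we show that $\rho$ is onto.  Let $M$ be the direct sum
  of the indecomposables of $\MM$, let $\wt M$ be the sum of their lifts,
  and put $\Gamma=\End_{\Lambda}(\wt M)$.  By Lemma~\ref{lem:lift} we have
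  $\Gamma/\pi\Gamma\cong\End_{A}(M)$, and each $\End_{\Lambda}(\wt X)$ is
  local.  Thus every finitely generated projective $\Gamma$-module is a
  direct sum of modules $\Hom_{\Lambda}(\wt M,\wt X)$.

  Every $\Gamma$-lattice $L$ has a finite projective resolution.  Indeed,
  a resolution of $L$ by finitely generated projectives reduces modulo
  $\pi$ to one of $L/\pi L$.  By Lemma~\ref{lem:dual}, some syzygy $N$ of
  $L$ therefore has projective reduction.  Lift $N/\pi N$ to a projective
  $\Gamma$-module $Q$.  The resulting map $Q\to N$ is onto by Nakayama's
  lemma, and it is bijective because the $R$-ranks agree.

  Let $V$ be a simple $K\Lambda$-module, choose a full lattice
  $V_{0}\subseteq V$, and apply this to $L=\Hom_{\Lambda}(\wt M,V_{0})$.
  After tensoring with $K$, we get a finite resolution of
  $\Hom_{K\Lambda}(K\wt M,V)$ by direct sums of modules
  $\Hom_{K\Lambda}(K\wt M,K\wt X)$.  Since $\Lambda\in\add\wt M$, the
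  functor $\Hom_{K\Lambda}(K\wt M,-)$ is a Morita equivalence.  So $V$ has
  a finite resolution by direct sums of the $K\wt X$, and $[V]$ lies in
  the image of $\rho$.
\end{proof}

The finiteness argument applies whenever $K\Lambda$ is
representation-finite.  One replaces $G_{0}(K\Lambda)$ by the free
abelian group on the indecomposable $K\Lambda$-modules, and the same two
lemmas show that $\rho$ is injective.  So for $d\geq3$, all
$d$-cluster-tilting subcategories over a degeneration of a
representation-finite algebra are finite.

All three conclusions of Theorem~\ref{thm:main} can fail for $d=2$.
Take
\begin{equation*}
  \Lambda=\begin{pmatrix}R&R\\\pi R&R\end{pmatrix},
\end{equation*}
so that $K\Lambda$ is a matrix algebra and $t=1$.  The reduction $A$ has
radical square zero and two simple modules $S_{1},S_{2}$, and its quiver
is an oriented $2$-cycle.  The module $A\oplus S_{1}$ is
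$2$-cluster-tilting and has three summands, while $\nu$ interchanges the
two indecomposable projectives.

\section{Proof of Theorem~\texorpdfstring{\ref{thm:families}}{B}}
\label{sec:families}
We treat the families in turn.  Central idempotents of $A$ lift to
central idempotents of $\Lambda$.  Consequently, if $A$ is a degeneration
of a semisimple algebra, so is each of its blocks.

The algebras in (1) are quasi-hereditary, hence of finite global
dimension, and they have semisimple deformations.  For $q$-Schur
algebras, including the classical case $q=1$, take $R=k[[\pi]]$ and the
parameter $q+\pi$, which is transcendental over
$k$~\cite[Chapter 4]{Mathas}.  For a semisimple Lie algebra, take the
endomorphism ring of a projective generator of the deformed block over
$\mathbb C[[\pi]]$, with the weights moved in a regular
direction~\cite{Soergel,Fiebig}.  For a rational Cherednik algebra, move
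the parameters along a generic line in the same
way~\cite{GGOR,Rouquier}.  By Theorem~\ref{thm:main}, a block with a
$d$-cluster-tilting subcategory is self-injective.  Having finite global
dimension, it is simple.  For cluster-tilting modules, this case can also
be deduced from \cite[Theorem 1]{Kringeland} by counting simple modules.

The Mackey algebra is defined and free over $\mathbb Z$, and it is
semisimple over fields of characteristic zero~\cite{TW1}.  So
Theorem~\ref{thm:main} applies with $R$ the Witt vectors of $k$.  Over
$k$, the Mackey algebra is self-injective only if the Sylow $p$-subgroups
have order at most two~\cite[Section 19]{TW2}.  This gives (2).

For the remaining cases we use the theorem of Erdmann and
Holm~\cite[Theorem 1.1]{EH}.  It says that over a self-injective algebra
with a $d$-cluster-tilting module, the terms of each minimal projective
resolution have bounded dimension.

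Let $A$ be a smoothable commutative local algebra with a
$d$-cluster-tilting subcategory $\MM$.  Theorem~\ref{thm:main} shows that
$A$ is self-injective and that $\MM$ is finite.  Hence $k$ has bounded
Betti numbers, and an Artinian local ring with this property has
embedding dimension at most one~\cite{Tate}.  Thus
$A\cong k[x]/(x^{m})$.  Every indecomposable non-projective module $X$
then satisfies $\tau X\cong X$, and so $\Ext_{A}^{1}(X,X)\neq0$.  It
follows that $\MM=\add A$ and $m=1$, which proves (3).

Finally, let $B$ be a block of $\HH_{n}$ of weight $w$.  It is a
symmetric algebra, and it is simple iff $w=0$.  The parameter $q+\pi$
again gives a semisimple deformation.  By Theorem~\ref{thm:main} it is
enough to decide when $B$ has a $d$-cluster-tilting module.

If $w=1$, then $B$ is Morita equivalent to a Brauer tree algebra with
$e-1$ edges and no exceptional vertex~\cite{EN}.  For $d\geq3$, such an
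algebra has a $d$-cluster-tilting module iff $d=2(e-1)-1$, by
\cite[Corollary 1.3 and Remark 1.4]{DK}.

Suppose that $w\geq2$.  Blocks of equal weight are derived
equivalent~\cite[Theorems 7.2 and 7.12]{CR}, and hence have triangle
equivalent stable categories~\cite{Rickard}.  Such an equivalence
preserves the existence of a $d$-cluster-tilting module.  We may
therefore take $B$ to be the block of $\HH_{we}$ that contains the
trivial module $k$.  The algebra $\HH_{we}$ is free over its parabolic
subalgebra $\HH_{e}\otimes\HH_{e}$.  So the minimal projective resolution
$Q_{\bullet}$ of $k$ restricts to a projective resolution of $k\otimes k$.
Put $T=\HH_{e}/\rad\HH_{e}$.  The trivial $\HH_{e}$-module lies in a block
of weight one, so it is not projective, and
$\Ext_{\HH_{e}}^{i}(k,T)\neq0$ for all $i\geq0$.  The K\"unneth formula
now gives
\begin{equation*}
  \dim_{k}Q_{m}\geq\sum_{i+j=m}\dim_{k}\Ext_{\HH_{e}}^{i}(k,T)\,
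  \dim_{k}\Ext_{\HH_{e}}^{j}(k,T)\geq m+1.
\end{equation*}
These dimensions are unbounded, so $B$ has no $d$-cluster-tilting module.
This completes the proof of Theorem~\ref{thm:families}.

{\small
\begin{thebibliography}{99}
\bibitem{ADS} M. Auslander, S. Ding and \O. Solberg, Liftings and weak
  liftings of modules, \emph{J. Algebra} 156 (1993).
\bibitem{BP} D. J. Benson and R. A. Parker, The Green ring of a finite
  group, \emph{J. Algebra} 87 (1984).
\bibitem{BHH} Q. Bin, Y. Han and W. Hu, Higher cluster tilting objects in
  locally finite triangulated categories, arXiv:2607.19916.
\bibitem{CR} J. Chuang and R. Rouquier, Derived equivalences for
  symmetric groups and $\mathfrak{sl}_{2}$-categorification,
  \emph{Ann. of Math.} 167 (2008).
\bibitem{DK} E. Darp\"o and T. Kringeland, Classification of the
  $d$-representation-finite symmetric $k$-algebras of finite
  representation type, arXiv:2103.15380.
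\bibitem{EH} K. Erdmann and T. Holm, Maximal $n$-orthogonal modules for
  selfinjective algebras, \emph{Proc. Amer. Math. Soc.} 136 (2008).
\bibitem{EN} K. Erdmann and D. K. Nakano, Representation type of Hecke
  algebras of type $A$, \emph{Trans. Amer. Math. Soc.} 354 (2002).
\bibitem{Fiebig} P. Fiebig, Centers and translation functors for the
  category $\OO$ over Kac--Moody algebras, \emph{Math. Z.} 243 (2003).
\bibitem{GGOR} V. Ginzburg, N. Guay, E. Opdam and R. Rouquier, On the
  category $\OO$ for rational Cherednik algebras, \emph{Invent. Math.}
  154 (2003).
\bibitem{IyamaMO} O. Iyama, Higher-dimensional Auslander--Reiten theory
  on maximal orthogonal subcategories, \emph{Adv. Math.} 210 (2007).
\bibitem{IyamaAC} O. Iyama, Auslander correspondence, \emph{Adv. Math.}
  210 (2007).
\bibitem{IyamaAR} O. Iyama, Auslander--Reiten theory revisited, in
  \emph{Trends in representation theory of algebras and related topics},
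  Eur. Math. Soc., 2008.
\bibitem{Kringeland} T. Kringeland, Higher cluster-tilting modules for
  blocks of finite groups, arXiv:2611.26445.
\bibitem{Mathas} A. Mathas, \emph{Iwahori--Hecke algebras and Schur
    algebras of the symmetric group}, Amer. Math. Soc., 1999.
\bibitem{Rickard} J. Rickard, Derived categories and stable equivalence,
  \emph{J. Pure Appl. Algebra} 61 (1989).
\bibitem{Rouquier} R. Rouquier, $q$-Schur algebras and complex reflection
  groups, \emph{Mosc. Math. J.} 8 (2008).
\bibitem{Soergel} W. Soergel, Kategorie $\OO$, perverse Garben und Moduln
  \"uber den Koinvarianten zur Weylgruppe, \emph{J. Amer. Math. Soc.} 3
  (1990).
\bibitem{Tate} J. Tate, Homology of Noetherian rings and local rings,
  \emph{Illinois J. Math.} 1 (1957).
\bibitem{TW1} J. Th\'evenaz and P. Webb, Simple Mackey functors,
  \emph{Rend. Circ. Mat. Palermo (2) Suppl.} 23 (1990).
\bibitem{TW2} J. Th\'evenaz and P. Webb, The structure of Mackey
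  functors, \emph{Trans. Amer. Math. Soc.} 347 (1995).
\end{thebibliography}}
\end{document}
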